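# The H-Theorem for Pair Creation in Strong and Weak Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive from the exact dynamics when the entropy of the occupation numbers grows monotonically in the Schwinger mechanism. At fixed transverse momentum it increases at all times if the field is strong. If the field is weak, it keeps oscillating for an exponentially long time. This reverses the criterion based on Markovian time scales. For the total entropy I prove an H-theorem in supercritical fields after a time of order $\sqrt{\hbar/qE}$, its failure in weak fields, and a time-averaged H-theorem in all fields.

## I. What is at issue?

*The usual criterion ties irreversibility to weak fields.* A constant electric field, switched on in the vacuum, creates pairs whose occupation numbers carry entropy. To decide whether this entropy obeys an H-theorem, Rau [1] compared a memory time with a production time,

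$$\tau_{\rm mem}=\frac{\hbar}{\epsilon_\perp}+\frac{\epsilon_\perp}{qE},\qquad \tau_{\rm prod}=\frac{\epsilon_\perp}{qE}\,e^{\pi\epsilon_\perp^2/2\hbar qE},$$

where $\epsilon_\perp$ is the transverse mass. He concluded that the entropy is monotone for $E\ll E_c=m^2/\hbar q$. For $E\gtrsim E_c$ he expected violations on the scale $\hbar/m$, and a breakdown of Markovian transport.

*Later work has left the sign of the rate open.* Kluger, Mottola and Eisenberg [2] observed that there is no general H-theorem without averaging or further assumptions. They also found numerically that a local source term works well even near $E_c$, while Ref. [3] emphasised strong-field memory effects. The entropy grows linearly to leading order in the duration of the field [4]. It equals the particle–antiparticle entanglement entropy, and it is non-monotonic in smooth pulses [5,6]. Single modes oscillate strongly in weak fields, and superadiabatic bases reduce these oscillations [7,8]. To my knowledge, the sign of the exact, momentum-integrated entropy production has not been established at finite times.

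*The sign can be found without a Markovian approximation.* I keep the model and the entropy of Ref. [1]. Sections III–V treat a single transverse momentum, which is also the full problem in 1+1 dimensions. Section VI treats the total entropy in 3+1 dimensions.

## II. What is the exact entropy production?

*Each mode is a Landau–Zener system.* Set $\hbar$, $qE$, the speed of light and Boltzmann's constant equal to one, and write $\mu=\epsilon_\perp$. Then $m^2=E_c/E$, and a strong field means small $\mu$. Constants denoted by $c,C$, or implied by $O$, $\lesssim$ and $\asymp$, do not depend on $\mu$, $m$ or time.

For given spin and transverse momentum the Hamiltonian is $x\sigma_3+\mu\sigma_1$. The longitudinal momentum $x$ grows at unit rate. Put

$$\omega=\sqrt{x^2+\mu^2},\qquad \lambda=\mu/\omega^2,\qquad g=\mu/4\omega^3 .$$

The amplitudes of the lower and upper instantaneous levels obey [1]

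$$\binom{\alpha}{\beta}'=\mathcal A\binom{\alpha}{\beta},\qquad \mathcal A=\begin{pmatrix}i\omega&\lambda/2\\-\lambda/2&-i\omega\end{pmatrix}.\tag1$$

A mode starts with $(\alpha,\beta)=(1,0)$ at $x=a$, when the field is switched on. At time $t$ it has reached $b=a+t$ and has occupation $n(a,b)=|\beta|^2$. This is also what remains if the field is then switched off abruptly [9]. I write $\omega_a=\omega(a)$ and so on, and

$$y=(a+b)/2,\qquad Y=\omega(t/2).$$

*The relevant entropy is a sum over transverse channels.* With $h(n)=-n\ln n-(1-n)\ln(1-n)$, the entropy of Ref. [1] in a volume $V$ is

$$S(t)=\frac V{\pi^2}\int_m^\infty \mu\, s_\mu(t)\,d\mu,\qquad s_\mu(t)=\int_{\mathbb R} h\big(n(a,a+t)\big)\,da .$$

The Markovian source term lets $n$ jump from $0$ to $e^{-\pi\mu^2}$ at $x=0$. It predicts the rates

$$\Gamma_\mu=h(e^{-\pi\mu^2}),\qquad \Gamma=\frac V{\pi^2}\int_m^\infty\mu\,\Gamma_\mu\,d\mu .$$

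*The occupation number measures an angle on the Bloch sphere.* Let $H=(\mu,0,x)$, and let $\mathcal R(x)$ be the rotation generated by the precession $P'=2H\times P$. With $v=\mathcal R^{-1}H/\omega$ one has

$$Z:=1-2n=v_a\cdot v_b,\qquad w:=1-Z^2=|v_a\times v_b|^2 .$$

Expanding $h$ about $n=1/2$ gives

$$h=\sum_{j\ge1}\frac{1-Z^{2j}}{2j(2j-1)}=\int_0^1\frac{d\xi}{1+\xi}\,\frac{w}{1-\xi^2+\xi^2w}.\tag2$$

Let $J=\mathcal R^{-1}(0,1,0)$. Differentiation gives

$$|v'|=\lambda,\qquad v'=-2gJ'.\tag3$$

For $\pm x\ge0$ put $d(x)=|v(x)-v(\pm\infty)|$. Integrating (3), directly or by parts, yields

$$d(x)\le\min\{2,\ \mu/|x|,\ 4g(x)\}.\tag4$$

The Landau–Zener formula [10] states that $n(-\infty,\infty)=e^{-\pi\mu^2}$.

*The rate is a boundary term plus an integral.* Transposing the propagator and conjugating it with $\sigma_1$ shows that $n(a,b)=n(-b,-a)$. Hence $s_\mu$ is twice the integral over $y>0$, and

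$$\dot s_\mu=h\big(n(-\tfrac t2,\tfrac t2)\big)+2\int_{-t/2}^\infty F(a,a+t)\,da,\tag5$$

where $F=\partial_bh=-\operatorname{artanh}(Z)\,v_a\cdot v_b'$.

Let $k(\eta)=\eta\ln(e/\eta)$ for $\eta\le1$, and $k=1$ otherwise. This function is nondecreasing and subadditive. Since $v_b'\perp v_b$,

$$|F|\le\lambda_b\,k(\sqrt w).\tag6$$

This justifies the differentiation in (5). It also gives $|\dot s_\mu|\le\int\lambda\,dx=\pi$.

## III. When is the Markovian rate reached?

*Both time scales have to elapse.*

**Theorem 1.** Let $\tau=\tau_{\rm mem}+\tau_{\rm prod}=\mu^{-1}+\mu+\mu e^{\pi\mu^2/2}$. For all $\mu>0$ and $t\ge\tau$,

$$|\dot s_\mu/\Gamma_\mu-1|\le C\tau/t .$$

In particular $\dot s_\mu>0$ for $t>C\tau$, at every field strength.

*Proof.* By the symmetry of $n$, the boundary term in (5) equals $\Gamma_\mu-2\int_{t/2}^\infty F(-b,b)\,db$. Moreover,

$$\sqrt w\le A+d(a)+d(b),\qquad A^2=4e^{-\pi\mu^2}(1-e^{-\pi\mu^2}).$$

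Using (6) and $\lambda_b\le\mu/b^2$, we obtain

$$|\dot s_\mu-\Gamma_\mu|\lesssim \frac{\mu\,k(A)}t+\frac{\mu}{t^2}\int_{\mathbb R} k(d(x))\,dx .$$

With (4) this becomes

$$|\dot s_\mu-\Gamma_\mu|\lesssim\begin{cases}\mu^3e^{-\pi\mu^2/2}/t+\ln(e\mu)/t^2,&\mu\ge1,\\[2pt] \mu^2\ln(e/\mu)/t+\mu^2\ln^2(e/\mu)/t^2,&\mu\le1.\end{cases}\tag7$$

In the two cases $\Gamma_\mu\asymp\mu^2e^{-\pi\mu^2}$ and $\Gamma_\mu\asymp\mu^2\ln(e/\mu)$, respectively. Dividing by $\Gamma_\mu$ proves the claim. ∎

## IV. Do strong fields obey an H-theorem?

*They do, from the first instant.*

**Theorem 2.** There is a $\mu_0>0$ such that $\dot s_\mu(t)>0$ for all $t>0$ whenever $0<\mu\le\mu_0$. With $L=\ln(1/\mu)$, and for $L^{-2}\le t\le L^2$,

$$\dot s_\mu=\mu^2\left[\frac{\pi^2}{t^2}+2\pi L\Big(1-\frac{\sin t^2}{t^2}\Big)+O(1)\right].\tag8$$

The two explicit terms in the bracket add up to at least $c\,(t^{-2}+L\min\{t^4,1\})\gtrsim L^{1/3}$. So (8) is positive for small $\mu$. For $t\ge L^2$, positivity follows from (7). The rest of this section treats $t\le L^{-2}$ and proves (8). Throughout, $y\ge0$, so that $b\ge|a|$ and $b\ge t/2$.

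*The precession can be written in terms of $\mu^2$ alone.* Let $P(x)$ be the precessing vector with $P(a)=H(a)$. Write $P_1+iP_2=\mu Q$, $P_3=r$ and $D=xQ-r$. Then $Q(a)=1$, $r(a)=a$, and

$$Q'=2iD,\qquad r'=2\mu^2\operatorname{Im}Q,\qquad D'=2ixD+Q-2\mu^2\operatorname{Im}Q.\tag9$$

Evaluating $Z=P\cdot H/\omega_a\omega_b$ and its derivative at $x=b$ gives

$$w=\frac{\mu^2\big(|D|^2+\mu^2(\operatorname{Im}Q)^2\big)}{\omega_a^2\omega_b^2},\qquad F=\mu^2\Lambda(w)\,\frac{(br+\mu^2\operatorname{Re}Q)\operatorname{Re}D}{\omega_a^2\omega_b^4}.\tag{10}$$

Here $\Lambda=\operatorname{artanh}(Z)/Z=2\,dh/dw$. It satisfies

$$\Lambda=\tfrac12\ln(4/w)+O\big(w\ln(2/w)\big),\qquad |w\Lambda'(w)|\lesssim1 .$$

*If the precession is frozen, the entropy increases.* Put $Q=1$, $r=a$ and $D=t$ in (10), and call the results $w_0,F_0$. The frozen entropy has the form $\mu f(t/\mu)$, and its derivative again obeys (5). For $\mu=1$ and $t=u$,

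$$w_0=\frac{u^2}{(y^2+1-u^2/4)^2+u^2}.$$

Insert this into the integral in (2), and set $\kappa=(1-\xi^2)^{-1/2}$. The integration over $y$ gives

$$\int_{\mathbb R}\frac{\kappa^2u^2\,dy}{(y^2+1-u^2/4)^2+\kappa^2u^2}=\pi\kappa u\operatorname{Im}\Big(1-\frac{u^2}4-i\kappa u\Big)^{-1/2}=\kappa u\operatorname{Im}\int_0^\pi\frac{d\vartheta}{1-i\rho u},$$

with $\rho=\kappa(1+\xi\cos\vartheta)/2>0$. Therefore

$$f'(u)=\int_0^1\frac{\kappa\,d\xi}{1+\xi}\int_0^\pi\frac{2\rho u\,d\vartheta}{(1+\rho^2u^2)^2}\ \gtrsim\ \frac{u}{(1+u)^3}.\tag{11}$$

For the lower bound, let $\delta=(1+u)^{-2}$ and keep only $\delta/2\le1-\xi\le\delta$ and $(\pi-\vartheta)^2\le\delta$. In this region $\kappa\asymp1/\rho\asymp1+u$.

*Freezing is accurate at short times.* For $t\le1$, Eq. (9) gives

$$D(x)=\int_a^xe^{i(x^2-x'^2)}\big(Q-2\mu^2\operatorname{Im}Q\big)\,dx',$$

where the phase is at most $2bt$ in modulus. Gronwall's inequality gives $D=O(t)$ and $Q-1=O(t^2)$. Substituting back, we find successively

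$$\operatorname{Im}D=O(t^2b),\quad \operatorname{Re}Q-1=O(t^3b),\quad \operatorname{Re}D-t=O(t^3\omega_b^2),\quad r-a=O(\mu^2t^3).\tag{12}$$

Let $\epsilon=t^2\omega_b^2$. If $\epsilon$ is below a small constant, then

$$w=w_0\,(1+O(\epsilon)),\qquad br+\mu^2\operatorname{Re}Q=ab+\mu^2+O(\epsilon\,\omega_a\omega_b).$$

Hence (10) gives

$$|F-F_0|\lesssim\mu^2t^3\Lambda(w_0)/\omega_a\omega_b .$$

For larger $\epsilon$, both $F$ and $F_0$ separately obey this bound, by (6) and $w\lesssim w_0$. The boundary terms in (5) differ by $O(\mu^2t^3\Lambda(w_0)/Y)$. Integration yields

$$|\dot s_\mu-f'(t/\mu)|\lesssim\frac{\mu^2t^3}{Y}\ln^2\frac{4Y^2}{\mu t}.$$

By (11), $f'(t/\mu)\gtrsim\mu^2t/Y^3$. The relative error is thus $O\big(t^2Y^2\ln^2(4Y^2/\mu t)\big)$. As $\mu\to0$ this vanishes uniformly for $t\le L^{-2}$, so $\dot s_\mu>0$ in that range.

*At intermediate times the rate can be expanded in $\mu$.* Now let $L^{-2}\le t\le L^2$. By (4) and (6), the region $a>L^2$ contributes $o(\mu^2)$ to (5).

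For $a\le L^2$, use $|r|\le\omega_a$ and $Q'=2ixQ-2ir$ to obtain $Q=O(L^C)$. Then (9) gives $r=a+O(\mu^2L^C)$ and $D=D_0+O(\mu^2L^C)$. The solution at $\mu=0$ is

$$D_0=ab\,e^{ib^2}\bar B,\qquad B=\Phi(b)-\Phi(a),\qquad \Phi(x)=-\frac{e^{ix^2}}x+2i\int_0^xe^{iu^2}du .$$

The function $\Phi$ is odd, with $\Phi'=e^{ix^2}/x^2$ and $|\Phi(\infty)|^2=\pi$.

For $|a|\ge\sqrt\mu$ we have $w=O(\mu L^C)$. The function $z\ln|z|$ has modulus of continuity $O(\delta\ln(1/\delta))$, so (10) gives

$$F/\mu^2=\big(L+\ln(2/|B|)\big)\operatorname{Re}\big(\Phi'(b)\bar B\big)+O(\sqrt\mu\,L^C).\tag{13}$$

For $|a|\le\sqrt\mu$ we use $D_0=te^{it^2}+O(\sqrt\mu L^C)$ and find

$$F/\mu^2=\frac{a\,\Lambda(\mu^2/\omega_a^2)}{\omega_a^2}\,\frac{\cos t^2}{t^2}+O\Big(\frac{\sqrt\mu\,|a|+\mu^2}{\omega_a^2}L^C\Big).$$

The first term is odd in $a$, so the integral over this interval is $O(\sqrt\mu L^C)$. The same holds for the principal value of the main term of (13) over this interval. Its tail $a>L^2$ is $o(1)$, because $B=O(a^{-3})$ there.

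With $B_*=2\Phi(t/2)$, we conclude that $\dot s_\mu=\mu^2[LK+M+o(1)]$, where

$$K=\tfrac12|B_*|^2+2\,\mathrm{PV}\!\int_{-t/2}^\infty\operatorname{Re}\big(\Phi'(b)\bar B\big)\,da,$$

$$M=\tfrac12|B_*|^2\Big(\ln\frac2{|B_*|}+\frac12\Big)+2\,\mathrm{PV}\!\int_{-t/2}^\infty\ln\frac2{|B|}\operatorname{Re}\big(\Phi'(b)\bar B\big)\,da .$$

*The logarithm has a positive coefficient.* Integrating the term $\Phi'(b)\overline{\Phi(b)}$ gives

$$K=\pi+|\Phi(t/2)|^2-2\operatorname{Re}\mathrm{PV}\!\int_{t/2}^\infty\Phi'(b)\,\overline{\Phi(b-t)}\,db .$$

Hence $K(\infty)=2\pi$. Write the principal value as the mean of two contours, passing above and below the pole, and differentiate in $t$. The boundary terms cancel. With the same prescription at $y=\pm t/2$, the residue theorem gives

$$\dot K=\int_{\mathbb R}\frac{e^{2iyt}\,dy}{(y^2-t^2/4)^2}=4\pi\Big(\frac{\sin t^2}{t^3}-\frac{\cos t^2}t\Big).$$

Therefore $K=2\pi(1-\sin t^2/t^2)$.

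*The remaining term is $\pi^2/t^2+O(1)$.* For $t$ bounded away from zero, $M=O(1)$. Indeed, $B$ is bounded away from $a=0$, and $\Phi'(b)$ is integrable. Near $a=0$ we have $aB=1+O(a)$, and both $aB$ and $\Phi'(b)$ have bounded derivatives.

For small $t$, write the integrand of $M$ as $\ln(2|ab|/|D_0|)\operatorname{Re}D_0/ab^3$. Replacing $D_0$ by $t$ changes $M$ by $O(t^2\ln(1/t))$, for the following reasons.

- For $|a|\le t/2$, the ratio $D_0/t$ is entire in $a/t$ and $t^2$, and $t^2\to-t^2$ conjugates it. Its real part and its modulus are therefore $1+O(t^4)$, with first derivatives in $a/t$ of order $t^4$. This controls the principal value and the boundary term.
- For $a\ge t/2$ and $b\le c/t$, both are $1+O(t^2b^2)$, by (12) at $\mu=0$.
- For $b\ge c/t$, the bound $D_0=O(t)$ suffices.

After the replacement,

$$t^2M=8\ln\frac t2+4+2\,\mathrm{PV}\!\int_{-1/2}^\infty\frac{\ln(2t|x(x+1)|)}{x(x+1)^3}\,dx .$$

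Use the decomposition

$$\frac1{x(x+1)^3}=\frac1{x(x+1)}-\frac1{(x+1)^2}-\frac1{(x+1)^3}.$$

The coefficient of $\ln 2t$ in the integral is $-4$. Against $\ln|x(x+1)|$, the last two fractions contribute $8\ln2-2$. The first, after setting $u=2x+1$ and folding $u\to1/u$, contributes $-4\int_0^1(1-u^2)^{-1}\ln u\,du=\pi^2/2$. Altogether $t^2M=\pi^2$. This proves (8) and Theorem 2. ∎

## V. Do weak fields obey an H-theorem?

*They violate it far beyond the memory time.* Put $g_*=g(t/2)$ and $\ell=\ln(1/g_*)\ge2\ln\mu$.

**Theorem 3.** There are constants $\mu_1,c,c_1>0$ such that for $\mu\ge\mu_1$ and $t\ge1$,

$$|\dot s_\mu|\lesssim \mu^2Y^{-9/2}t^{-1/2}\,\ell+e^{-c_1\mu^2}.\tag{14}$$

For $\mu\le t\le e^{c\mu^2}$,

$$\dot s_\mu=\frac{\sqrt\pi\,\mu^2}{2Y^{9/2}t^{1/2}}\Big[\ell\,\sin\big(\Theta(t)+\tfrac\pi4\big)+O(1)\Big],\tag{15}$$

with a phase obeying $\dot\Theta=2Y(1+O(\mu^{-4}))$. Consequently $\dot s_\mu$ takes both signs in every interval of length $4/\mu$ within $[\mu,e^{c\mu^2}]$.

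*An adiabatic solution exists with exponential accuracy.* This first step adapts the standard method of optimal truncation [11]. For a function $z(x)$, the residual in the Riccati equation for $\beta/\alpha$ is

$$\Delta=z'+2i\omega z+\tfrac\lambda2(1+z^2).$$

Setting $z=ig\eta$ gives $\Delta=\frac\lambda2(\mathcal T\eta-\eta)$, where

$$\mathcal T\eta=1-g^2\eta^2+i(g\eta)'/2\omega g .$$

Iterate $\eta_{j+1}=\mathcal T\eta_j$ from $\eta_0=1$, using supremum norms on the domains

$$|\operatorname{Im}x|<\Big(\frac12-\frac j{4N}\Big)(\mu+|\operatorname{Re}x|),\qquad 0\le j\le N .$$

On these domains $|\omega|\asymp\mu+|x|$. By Cauchy's estimate, on functions bounded by $2$, the map $\mathcal T$ has Lipschitz constant $O(N/\mu^2)$ from one domain to the next. Choose $N\asymp\mu^2$ so that this constant is at most $1/2$. Since $\eta_1-\eta_0=O(\mu^{-2})$, the function $\eta=\eta_N$ is $1+O(\mu^{-2})$ on the last domain. On the real axis, $|\Delta|\lesssim2^{-N}\lambda$. The iteration preserves the symmetry $\eta(-x)=\overline{\eta(x)}$.

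Define

$$W=\frac1{\sqrt{1+|z|^2}}\begin{pmatrix}1&-\bar z\\z&1\end{pmatrix},\qquad\Omega=\omega+\frac\lambda2\operatorname{Im}z .$$

Direct calculation gives $W^{-1}\mathcal AW-W^{-1}W'=i\Omega\sigma_3+O(|\Delta|)$. The unitary $W_b\exp(i\sigma_3\int_a^b\Omega)\,W_a^{-1}$ therefore solves (1) with $\mathcal A$ changed by $O(2^{-N}\lambda)$. As $\int\lambda\,dx=\pi$, it differs from the exact propagator by $O(2^{-N})$. Its transition probability is

$$\tilde n=\frac{G_a^2+G_b^2-2G_aG_b\cos\varphi}{(1+G_a^2)(1+G_b^2)},\qquad G=|z|,\quad\varphi=\psi_b-\psi_a,\quad\psi'=2\Omega+(\arg\eta)' .$$

Both $G$ and $\psi'$ are even functions.

The exact integrand of (5) is $F=-\lambda_b\operatorname{Re}(\bar\beta\alpha)\ln|\alpha/\beta|^2$. Apart from the factor $\lambda_b$, it has modulus of continuity $O(\delta\ln(1/\delta))$ in $(\alpha,\beta)$. Replacing $n$ by $\tilde n$ in (5) thus costs $O(e^{-c_1\mu^2})$, uniformly in $t$. The new boundary term is $O(g_*^2\ell)$. It remains to integrate $\tilde F=\partial_bh(\tilde n)$ over $y>0$.

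*The phase is stationary only at $y=0$.* Cauchy's estimates give $G=g(1+O(\mu^{-2}))$ and $G^{(j)}=O(g\omega^{-j})$. They also show that the $j$-th derivative of $\psi'-2\omega$ is $O(\mu^{-2}\omega^{-1-j})$. Since $\psi'$ is even, it follows that

$$\psi''=\frac{2x}\omega\big(1+O(\mu^{-4})\big),\qquad\psi'''=O(\mu^2/\omega^3).$$

At fixed $t$ and for $y\geq0$, therefore,

$$\varphi_y\asymp yt/\omega_b,\qquad|\varphi_{yy}|\lesssim t/\omega_b .\tag{16}$$

Let $\Theta$ be the value of $\varphi$ at $y=0$. Then $\dot\Theta=\psi'(t/2)$, as required.

For $t\ge\mu$, choose a smooth cutoff $\chi(a/t)$ that equals one for $|a|\le t/8$ and vanishes for $|a|\ge t/4$. For $t<\mu$, set $\chi=0$. In either case $\omega_a\asymp\omega_b$ on the support of $1-\chi$.

*Modes that start near zero momentum contribute little.* On the support of $\chi$ we have $\rho:=G_b/G_a\le3/4$, so $\tilde n/G_a^2$ stays away from zero. Hence

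$$h(\tilde n)=G_a^2\,(\Pi_1\ln G_a+\Pi_2),$$

where $\Pi_1,\Pi_2$ are smooth functions of $G_a$ and $\rho e^{i\varphi}$. On these, $\partial_b$ acts as $\psi_b'\partial_\varphi+(G_b'/G_b)\rho\,\partial_\rho$, and both terms supply a factor $\rho$. It follows that $\tilde F=\sum_jF_je^{ij\varphi}$, with

$$|\partial_y^lF_j|\lesssim j^{-2}\,t\,g_ag_*\ell\,\omega_a^{-l}\qquad(j\ne0,\ l\le4).$$

The $\varphi$-average of $h(\tilde n)$ is smooth in $\rho^2$, so the term $j=0$ is $O(g_*^2\ell/t)$.

In this region $\varphi_y\asymp t$, and each further $y$-derivative costs at most a factor $C/\omega_a$. For $j\neq0$, each integration by parts thus gains $1/t\omega_a$. Four of them leave $O(g_*\ell\,t^{-3}\mu^{-5})$. Since $g_*\asymp\mu/t^3$, the total is $\int\chi\tilde F\,dy=O(g_*^2\ell)$.

*The other modes are dominated by the stationary point.* For a function $\mathcal H(\varphi,a,b)$, put

$$I[\mathcal H]=\int_0^\infty(1-\chi)\,(\psi_b'\partial_\varphi\mathcal H+\partial_b\mathcal H)\,dy .$$

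We need $I[h(\tilde n)]=2\ell\, I[\tilde n]+I[h(\tilde n)-2\ell\tilde n]$.

On the support of $1-\chi$,

$$\tilde n\lesssim g_b^2,\qquad |\partial_\varphi\tilde n|+\omega_b|\partial_a\tilde n|+\omega_b|\partial_b\tilde n|\lesssim g_b\sqrt{\tilde n}.$$

So both $\mathcal H=\tilde n$ and $\mathcal H=h(\tilde n)-2\ell\tilde n$ satisfy

$$|\mathcal H|+|\partial_\varphi\mathcal H|+\omega_b|\partial_a\mathcal H|+\omega_b|\partial_b\mathcal H|\lesssim g_b^2\,\big(1+\ln(\omega_b/Y)\big).$$

The term $\partial_b\mathcal H$ therefore contributes $O(g_*^2)$. Split the other term at $y_0=\sqrt{Y/t}$. The part $y<y_0$ is $O(Yg_*^2y_0)$. For $y>y_0$, write

$$\psi_b'\partial_\varphi\mathcal H=p\,\Big(\frac{d\mathcal H}{dy}-\partial_a\mathcal H-\partial_b\mathcal H\Big),\qquad p=\psi_b'/\varphi_y .$$

By (16), $p\lesssim\omega_b^2/yt$ and $|p_y|\lesssim\omega_b^2/y^2t$. One integration by parts bounds this part by $CY^2g_*^2/y_0t$. Thus, for both choices of $\mathcal H$,

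$$I[\mathcal H]=O\big(Yg_*^2\sqrt{Y/t}\,\big).$$

As $g_*=\mu/4Y^3$, this proves (14).

For $t\ge\mu$, $I[\tilde n]$ is, up to $O(g_*^2)$, an ordinary stationary-phase integral. In the variable $y/t$ its large parameter is $t^2$, and all derivative bounds are uniform. The amplitude of $\sin\varphi$ at $y=0$ is $4Yg_*^2$, and $\varphi_{yy}(0)=2t/Y$, both up to factors $1+O(\mu^{-2})$. Hence

$$I[\tilde n]=2Yg_*^2\sqrt{\pi Y/t}\,\Big[\sin\big(\Theta+\tfrac\pi4\big)+O(\mu^{-2}+t^{-1})\Big].$$

This enters $\dot s_\mu$ with the factor $4\ell$. For $t\le e^{c\mu^2}$ with $c$ small, $\ell(\mu^{-2}+t^{-1})$ is bounded and the error $e^{-c_1\mu^2}$ can be absorbed. This proves (15).

In an interval of length $4/\mu$ the phase $\Theta$ advances by more than $2\pi$. For large $\mu_1$, the factor $\ell$ exceeds the $O(1)$ term, and the sign changes follow. ∎

## VI. What survives the sum over transverse momenta?

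*The total entropy shows the same contrast.*

**Theorem 4.**

(a) For all $m\ge0$ and $t\ge C$, $\ |\dot S-\Gamma|\le CV\,t^{-1}\ln t$. Hence there is a universal $C'$ such that $\dot S>0$ for all $E\ge E_c$ and all $t\ge C'\sqrt{\hbar/qE}$.

(b) There are constants $0<u_1<u_2$ and $\delta>0$ such that $S(u_2\hbar/m)\le(1-\delta)\,S(u_1\hbar/m)$ for all sufficiently weak fields.

(c) At every field strength, the average $\bar S(\theta)=\theta^{-1}\int_0^\infty e^{-t/\theta}S(t)\,dt$ is strictly increasing in $\theta>0$.

*Proof.* For $t\le\mu$, integrating (3) by parts gives

$$v_b-v_a=-2g_a(J_b-J_a)+O(g_at/\omega_a).\tag{17}$$

In particular $n\lesssim g_a^2$. Together with $|\dot s_\mu|\le\pi$, this shows that $S$ is finite and grows at most polynomially.

(a) Apply (7) for $\mu\le\sqrt t$ and (14) for $\mu>\sqrt t$. Each range contributes $O(t^{-1}\ln t)$ to $\int\mu\,|\dot s_\mu-\Gamma_\mu|\,d\mu$. The same bounds justify differentiating under the integral. For $m\le1$, $\Gamma/V$ is bounded below by a positive constant.

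(b) Put $t=u/m$ and let $m\to\infty$ with $\mu/m$ and $a/m$ fixed. During this time $J$ rotates about an asymptotically fixed axis through the angle $2\omega_at+o(1)$. So (17) gives $n=4g_a^2[\sin^2(\omega_at)+o(1)]$, where $g_a^2\asymp m^{-4}$. Dominated convergence and an angular integration yield

$$\frac{\pi^2m}{V\ln m}\,S(u/m)\ \longrightarrow\ \int_1^\infty\varrho(\nu)\sin^2(\nu u)\,d\nu,\qquad\varrho=\frac{2(2\nu^2+1)\sqrt{\nu^2-1}}{3\nu^5}.$$

Suppose the limit were nondecreasing in $u$. Then $\int_1^\infty\varrho\cos(2\nu u)\,d\nu$, which is positive at $u=0$ and tends to zero, would be nonnegative. But its Laplace transform is $\int_1^\infty\varrho\,\zeta\,(\zeta^2+4\nu^2)^{-1}d\nu$, which vanishes as $\zeta\to0$. This is a contradiction. The limit therefore decreases strictly between some $u_1$ and $u_2$.

(c) Here I use the Hilbert-space embedding of qubit entropies, as in Ref. [12], and the Fourier representation of Ref. [13]. With $X_j=v^{\otimes2j}$,

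$$1-Z^{2j}=\tfrac12|X_j(b)-X_j(a)|^2 .$$

Since $X_j'\in L^1\cap L^2$, Plancherel's theorem gives

$$\int(1-Z^{2j})\,da=\frac1{2\pi}\int\frac{1-\cos\nu t}{\nu^2}\,\big|\widehat{X_j'}(\nu)\big|^2d\nu .$$

The coefficients in (2) are positive. Summing over $j$ and integrating over $\mu$ thus gives $S(t)=\int(1-\cos\nu t)\,\Sigma(\nu)\,d\nu$, with $\Sigma\ge0$ and $\Sigma\neq0$. Hence

$$\bar S(\theta)=\int\frac{\nu^2\theta^2}{1+\nu^2\theta^2}\,\Sigma(\nu)\,d\nu ,$$

which is strictly increasing. ∎

*Two ranges remain undecided.* I have not determined the sign of $\dot s_\mu$ for $\mu_0<\mu<\mu_1$ and $t<C\tau$. Nor have I determined the sign of $\dot S$ in supercritical fields for $t<C'\sqrt{\hbar/qE}$. The constants have not been evaluated.

All results refer to sudden switch-on, instantaneous occupation numbers and a fixed external field. They do not conflict with the oscillations seen in the simulations cited in Ref. [1], which include back-reaction.

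*First conclusion: At fixed transverse momentum, the H-theorem belongs to strong fields.* For $\epsilon_\perp^2\le\mu_0^2\,\hbar qE$ the entropy never decreases. For $\epsilon_\perp^2\ge\mu_1^2\,\hbar qE$ its last decrease occurs at a time exponentially large in $\epsilon_\perp^2/\hbar qE$, and no later than $C\tau_{\rm prod}$.

The time-scale argument misses this because it treats weak-field occupation numbers as slow. They contain a reversible part of order $g^2$, which far exceeds $e^{-\pi\mu^2}$ and varies on the scale $\hbar/\epsilon_\perp$.

*Second conclusion: Markovian transport gives the correct entropy production in strong fields.* The kinetic equation retains its memory, but the Markovian rate emerges in every channel once $t\gg\tau_{\rm mem}+\tau_{\rm prod}$. The two times need not be separated from each other. For $E\gg E_c$ the total entropy becomes monotone long before $\hbar/m$, the scale on which violations had been expected.
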